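\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Car}{\mathbf{C}}
\DeclareMathOperator{\wdim}{wd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
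\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Groups with solvable connected component]{Properness of the global-to-local map for algebraic groups with solvable connected component}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a finitely generated field with a divisorial set of places. A.~Rapinchuk and I.~Rapinchuk proved that the global-to-local map in the Galois cohomology of a linear algebraic $K$-group $G$ is proper if $G^{\circ}$ is a torus. We extend their theorem to groups with solvable $G^{\circ}$. The problem lies in characteristic $p>0$, where it depends on the dimension of the wound unipotent part of $G$. We prove properness if this dimension is at most $p^2-2$ and $K$ has transcendence degree at least three, or if it is at most $p$ (at most $1$ for $p=2$) and $K$ has transcendence degree two. The bound $p$ is best possible. We also show that over every infinite finitely generated field of positive characteristic, properness fails for some commutative pseudo-reductive group.
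\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finitely generated field. A {\it model} of $K$ is a normal separated integral scheme of finite type over $\mathbb{Z}$ with function field $K$, and the discrete valuations attached to the prime divisors of a model form a {\it divisorial set} $V$ of places. Given a linear algebraic (i.e., smooth affine) $K$-group $G$, we study the map
$$
\lambda_{G,V}\colon H^1(K,G)\longrightarrow \prod_{v\in V}H^1(K_v,G)
$$
and its kernel $\Sha(G,V)$. The map is called {\it proper} if its fibers are finite. Over number fields it is always proper, by Borel and Serre \cite{BS}. Over arbitrary $K$, properness is conjectured for reductive groups \cite[Conjecture 6.1]{RR-survey}. A.~Rapinchuk and I.~Rapinchuk proved it for tori \cite{RR-tori}, and then for all groups whose connected component $G^{\circ}$ is a torus \cite[Theorem 1.2]{RR}. Later work has dealt with smaller sets of places (see \cite{HS}, \cite{RRoy}, \cite{Zhang}) and with certain simple groups over fields of small dimension (see \cite{IR} and the references there).

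In this paper, we allow $G^{\circ}$ to be solvable. In characteristic zero this changes nothing, because unipotent groups have trivial cohomology. In characteristic $p>0$, one has to deal with {\it wound} unipotent groups, i.e., smooth connected unipotent groups containing no copy of $\Ga$. Over a global function field, properness for the set of {\it all} places is due to Oesterl\'e \cite{Oes} for connected solvable groups and to Conrad \cite{Conrad} in general. But Rosengarten observed that it can fail once finitely many places are omitted (see the account in \cite[\S 3.3]{Zhang}). It turns out that fields of higher transcendence degree behave better.

For $G$ with solvable $G^{\circ}$, let $R_{us}(G)$ be the largest $K$-split smooth connected unipotent normal subgroup, and let $T$ be a maximal torus. We call
$$
\wdim G=\dim G-\dim T-\dim R_{us}(G)
$$
the {\it wound dimension} of $G$. It vanishes if $G^{\circ}$ is a torus or $\mathrm{char}\,K=0$. Put $b(K)=0$ in characteristic zero. If $K$ has characteristic $p>0$ and transcendence degree $d$ over $\F_p$, put
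$$
b(K)=\begin{cases}0&\text{if } d\leq 1,\\ 1&\text{if } d=2 \text{ and } p=2,\\ p&\text{if } d=2 \text{ and } p>2,\\ p^2-2&\text{if } d\geq 3.\end{cases}
$$

\begin{thm}\label{T:1}
Let $K$ be a finitely generated field, $V$ a divisorial set of places of $K$, and $G$ a linear algebraic $K$-group with solvable connected component. If $\wdim G\leq b(K)$, then $\lambda_{G,V}$ is proper.
\end{thm}

\noindent (The case $\wdim G=0$ amounts to \cite[Theorem 1.2]{RR}, which we use. The group $G$ need not be connected or commutative.)

\vskip2mm

Some bound is necessary, and ours is the exact one for $d=1$, and for $d=2$ with $p$ odd.

\begin{thm}\label{T:2}
Let $K$ be a finitely generated field of characteristic $p>0$ and transcendence degree $d\geq 1$, and let $V$ be the divisorial set of any affine model of $K$.

\vskip1mm

\noindent\ {\rm (i)} If $d=1$ $($resp., $d=2)$, then $\Sha(U,V)$ is infinite for some commutative wound unipotent $K$-group $U$ of dimension $1$ $($resp., $p+1)$.

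\vskip1mm

\noindent {\rm (ii)} For every $d$, the group $\Sha(C,V)$ is infinite for some commutative pseudo-reductive $K$-group $C$.
\end{thm}

\noindent (For $d=1$, part (i) is the phenomenon noticed by Rosengarten. Zhang \cite[Theorem 1.3]{Zhang} recently found a wound group with infinite Tate-Shafarevich group over the function field of an elliptic curve over $\F_3(t)$. He uses only the closed points of the curve, so infinitely many places of any divisorial set are left out.)

\vskip2mm

Thus, ``reductive'' cannot be replaced by ``pseudo-reductive'' in the conjecture above. We do not settle the conjecture itself. Nor do we know whether $b(K)$ is optimal for $d\geq 3$, or what happens in the single remaining case $d=p=\wdim G=2$.

As an application, we extend \cite[Theorem 1.3]{RR} beyond reductive groups.

\begin{thm}\label{T:3}
Let $K$ and $V$ be as in Theorem \ref{T:1}. Let $G$ be any linear algebraic $K$-group and $T$ a maximal $K$-torus of $G$ such that $\wdim Z_G(T)\leq b(K)$. Then the maximal $K$-tori that are $G(K_v)$-conjugate to $T$ for all $v\in V$ fall into finitely many $G(K)$-conjugacy classes.
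\end{thm}

The argument in \cite{RR} rests on the finite generation of units and Picard groups. This has no counterpart here, since a wound group may have infinitely many torsors over an affine model. Instead, we show that triviality along the divisors {\it inside} the model bounds the poles of a torsor {\it at infinity}. Theorem \ref{T:2} is proved in \S\ref{S:Ex}. After algebraic preparations in \S\ref{S:Wound}, the bound on poles is established in \S\S\ref{S:Key}--\ref{S:p}, and Theorems \ref{T:1} and \ref{T:3} are deduced in \S\ref{S:Proofs}. Sections \ref{S:p-1} and \ref{S:p} are needed only for $d=2$.

\vskip2mm

\noindent {\bf Notation.} In \S\S\ref{S:Ex}--\ref{S:p}, the field $K$ has characteristic $p>0$. For a vector $x=(x_i)$, we put $x^{(p)}=(x_i^p)$ and $|x|=\max|x_i|$. We write $\langle\, ,\rangle$ for the standard pairing, $\wp(y)=y^p-y$, and $f\ll g$ or $f=O(g)$ for an inequality up to a constant factor. If $w$ is a divisorial valuation of $K$, then $K_w/K$ is separable by excellence, and $K_w=K\otimes_{K^p}K_w^p$. So a $p$-basis of $K$ is one of $K_w$, and all $K^p$-linear maps $K^m\to K^n$ are bounded for $|\cdot|_w$. We will often use the equivalence of norms on a finite-dimensional space over a complete field.

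\section{Proof of Theorem \ref{T:2}}\label{S:Ex}

Let $\Spec\cO$ be the given model. Choose a separating transcendence basis $t_1,\ldots,t_d\in\cO$ of $K$ and a divisorial valuation $w$ with $|t_1|_w>1$. Suppose $\phi\colon\mathcal{H}\to\Ga$ is a smooth homomorphism of group schemes over $\cO$ that is surjective on points over the residue field of each $v\in V$. By Hensel's lemma, $\phi(\mathcal{H}(K_v))\supset\cO$ for all $v \in V$. Hence the connecting map gives an embedding
\begin{equation}\label{E:emb}
\cO/\bigl(\cO\cap\phi(\mathcal{H}(K))\bigr)\hookrightarrow\Sha(\ker\phi_K,V).
\end{equation}
In each case, we will choose $\phi$ so that the left-hand side is infinite.

\vskip2mm

(i): Write $s=t_1$, and $t=t_2$ if $d=2$. Take the homomorphism of vector groups
$$
\phi=(y^p+sz^p)^p+z\ \ \text{if } d=1,\qquad \phi=\sum_{i=0}^{p-1}s^ix_i^p+t(y^p+sz^p)^p+z\ \ \text{if } d=2.
$$
Over a field in which $s=c^p$, it has the homomorphic section $x_i=0$, $y=-cz$. In particular, $U=\ker\phi_K$ is smooth and connected. It is wound, because the principal part of $\phi$ has no nontrivial zero over $K$. Let $\kappa$ be the residue field of $v\in V$. If $s\in\kappa^p$, then $\phi$ is surjective on $\kappa$-points thanks to the section. Otherwise $d=2$ and $\kappa=\kappa^p(s)$, so $\sum s^ix_i^p$ already takes all values in $\kappa$.

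Put $m=s$ if $d=1$ and $m=st$ if $d=2$. Suppose that $mb^p$ is a value of $\phi$ over $K$. Solving for $z$ gives the expansion of $z$ in the monomial basis of $K$ over $K^p$. Therefore
$$
|b|_w^p\ll|z|_w\quad\text{and}\quad |z|_w^{p^2}\ll|y^p+sz^p|_w^p\ll|z|_w .
$$
So $|b|_w$ is bounded, which leaves only finitely many $b\in\F_p[s]$. Thus the left-hand side of (\ref{E:emb}) is infinite.

\vskip2mm

(ii): Let $q\geq 3$ be a power of $p$. For an $\cO$-algebra $R$, put
$$
R'=R[\tau_1,\ldots,\tau_d]/(\tau_i^q-t_i),\qquad\mathcal{H}(R)=R'^{\times},\qquad\partial=\partial/\partial\tau_1 .
$$
Define $\phi(y)$ to be the coefficient of $\tau_1^{q-2}(\tau_2\cdots\tau_d)^{q-1}$ in $y^{-1}\partial y$. This is a homomorphism $\mathcal{H}\to\Ga$. We claim that it has a homomorphic section over every field $\kappa$ over $\cO$ with $[\kappa:\kappa^p]<p^d$.

Let $\mu(y)$ be the coefficient of $(\tau_1\cdots\tau_d)^{q-1}$ in $y$. The pairing $\mu(yy')$ is nondegenerate, so the local Artinian ring $(\kappa',\fm)$ is Gorenstein. Its socle is therefore the unique minimal ideal, and it contains an element $g$ with $\mu(g)=-1$. The residue field of $\kappa'$ embeds in $\kappa^{1/q}$, so $\kappa'$ has length at least $q\geq3$. Hence $\fm^2\neq0$ and $g\in\fm^2$. It follows that $g^2=g\,\partial g=0$. So $z\mapsto1+zg$ is a homomorphism, and $\phi(1+zg)=(q-1)\mu(g)z=z$, as claimed.

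Taking $\kappa$ algebraically closed, we see that $\phi$ is smooth and that $C=\ker\phi_K$ is smooth and connected. The group $C(K^{\rm sep})$ lies in the multiplicative group of the field $(K^{\rm sep})^{1/q}$, so it has no $p$-torsion, and $C$ is pseudo-reductive. The claim also applies to the residue fields of the places in $V$, so we have (\ref{E:emb}). Finally, $\partial$ is a $K_w$-linear operator on the field $K_w^{1/q}$. Hence $|y^{-1}\partial y|_w\ll1$, and $\phi(\mathcal{H}(K))$ is bounded at $w$. It thus contains only finitely many elements of $\F_p[t_1]$. \hfill $\Box$

\section{Wound groups: presentations, purity, and anisotropy}\label{S:Wound}

Let $A$ be an $r\times n$ matrix over a field $L$ of characteristic $p$. We write
$$
D_L(A)=\{Ax^{(p)}\mid x\in L^n\}
$$
for the $L^p$-span of its columns. We call $A$ {\it anisotropic} over $L$ if the columns are linearly independent over $L^p$. This property is preserved by separable extensions. The {\it nullity} of $A$ is the dimension of its ordinary kernel.

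\begin{lemma}\label{L:pres}
Let $Z\neq 1$ be a commutative wound unipotent $K$-group of dimension $\delta$ that is killed by $p$. Then there is an exact sequence
$$
0\to Z\longrightarrow\Ga^n\stackrel{P}{\longrightarrow}\Ga^r\to0,\qquad P(x)=Ax^{(p)}-Bx,
$$
where $A$ and $B$ have rank $r=n-\delta$ and $A$ is anisotropic over $K$.
\end{lemma}

\begin{proof}
By \cite[Proposition B.1.13]{CGP}, $Z$ is the zero scheme of a separable $p$-polynomial. Introducing the powers $x_i^{p^j}$ as new variables, we present $Z$ as the kernel of a map $Ax^{(p)}-Bx$ with $B$ of rank $r$. Choose such a presentation with $n$ minimal. If the image of $A$ were contained in a hyperplane $Y$, we could replace $P$ by its restriction $B^{-1}(Y)\to Y$. So $A$ has rank $r$. Suppose $Ae^{(p)}=0$ with $e\neq0$. As $Z$ is wound, $Be\neq0$. Then $P$ maps the line through $e$ isomorphically onto the line through $Be$, and dividing by these lines contradicts minimality.
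\end{proof}

Next, we extend torsors across subsets of codimension two. (For purity results concerning groups defined over the base field, see \cite{BCS}.)

\begin{prop}\label{P:purity}
In Lemma \ref{L:pres}, assume that $\delta\leq p^2-2$. Let $X=\Spec\cO$ be a sufficiently small smooth affine model of $K$, and let $\cZ$ be the kernel of $P$ over $X$. Then for every closed $\Delta\subset X$ of codimension $\geq2$, each $\cZ$-torsor over $X\setminus\Delta$ is given by an equation $P(x)=a$ with $a\in\cO^r$.
\end{prop}

\begin{proof}
Let $t_1,\ldots,t_d$ be a $p$-basis of $K$, and put $\partial_i=\partial/\partial t_i$. We first show that the matrices $\partial^IA$ with $|I|\leq2p-3$ have no common kernel. The Taylor map $\theta(y)=\sum_I(\partial^Iy)u^I/I!$, where $0\leq I_i<p$, identifies $K\otimes_{K^p}K$ with $K[u_1,\ldots,u_d]/(u_i^p)$. Since $A$ is anisotropic, the space $\theta(A)K^n$ has dimension $n$. It is stable under the operators $\partial/\partial u_i-\partial_i$, as these kill the image of $\theta$. So the graded space spanned by the lowest forms of its elements is stable under all $\partial/\partial u_i$. Its part of degree zero has dimension $r$, hence its part of positive degree has dimension $\delta$.

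A nonzero vector in the common kernel would give a lowest form $g$ of degree $\geq2p-2$. Let $u^I$ be the lexicographically leading monomial of a nonzero coordinate of $g$. The derivatives $(\partial/\partial u)^Jg$ with $J\leq I$, $J\neq I$, are linearly independent and have positive degree. Since $1+j\geq p^{j/(p-1)}$ for $0\leq j\leq p-1$, we would get
$$
\delta\geq\prod_i(I_i+1)-1\geq p^2-1,
$$
a contradiction.

Consequently, there is a matrix differential operator $\mathcal{L}$ of order $\leq2p-3$ with $\mathcal{L}(Ax^{(p)})=x^{(p)}$. Take $X$ so small that the $\partial_i$ and the coefficients of $\mathcal{L}$ are regular and $P$ is smooth and surjective over $X$. In view of the cohomology sequence of $P$ on $X\setminus\Delta$, it suffices to show that $P$ is injective on $H^1(X\setminus\Delta,\cO_X)^n=H^2_{\Delta}(X,\cO_X)^n$. As $X$ is regular, $H^2_{\Delta}(X,\cO_X)$ embeds in the sum of its localizations at the points $\xi\in\Delta$ of codimension two.

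Writing $\widehat{\cO}_{X,\xi}=\kappa[[y,z]]$, with maximal ideal $\fm$, we can identify such a localization with $\bigoplus_{i,j\geq1}\kappa\,y^{-i}z^{-j}$. For $\eta\neq0$ in it, let $e(\eta)\geq2$ be the largest $i+j$ that occurs in $\eta$. Equivalently, $e(\eta)-1$ is the least $m$ with $\fm^m\eta=0$. Frobenius multiplies $e$ by $p$, and a derivation increases it by at most one. Let $x\neq0$ satisfy $P(x)=0$, and let $e$ be the maximum over its nonzero coordinates. Then $x^{(p)}=\mathcal{L}(Bx)$ gives $pe\leq e+2p-3$, which is impossible for $e\geq2$.
\end{proof}

We will also need to know that $A$ stays anisotropic along a generic hypersurface. (For one row, this is a statement of the same type as the separation theorems for quasilinear $p$-forms; cf. \cite{Scully}.) Let $L$ be a field with $p$-basis $t_1,\ldots,t_d$. For a matrix $A$ over $L$, let $jA$ be the matrix obtained by stacking $A,\partial_1A,\ldots,\partial_dA$. Let $\cE\neq L^p$ be an $L^p$-subspace of $L$ containing $1$, with basis $(e_i)$. Taking indeterminates $z_i$, we put
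$$
\tau=\sum z_ie_i,\qquad L_1=L(z),\qquad L'=L^p(z,\tau),\qquad L_{\cE}=L'^{1/p}.
$$
Then $[L_1:L']=p^{d-1}$, and anisotropy over $L_{\cE}$ means linear independence of the columns over $L'$. For $\cE=L$, we write $\widetilde{L}$ instead of $L_{\cE}$.

We have
$$
L\otimes_{L^p}L'=L_1\otimes_{L^p(z)}L'=L_1[\varpi]/(\varpi^p),\quad\text{where }\varpi=1\otimes\tau-\tau\otimes1.
$$
Let $A$ be an anisotropic $r\times n$ matrix over $L$. Filter $D_L(A)\otimes_{L^p}L'$ by divisibility by $\varpi$ in $(L_1[\varpi]/(\varpi^p))^r$. The graded pieces are $L'$-subspaces $N_0,\ldots,N_{p-1}$ of $L_1^r$ whose dimensions add up to $n$, and $N_0$ is the $L'$-span of the columns. Put $N_p=0$. The derivation of $L'$ that extends $\partial/\partial z_i$ on $L^p(z)$ and kills $\tau$ acts on $L\otimes_{L^p}L'$. It preserves $D_L(A)\otimes L'$ and takes $\varpi$ to $-e_i$. Hence
\begin{equation}\label{E:graded}
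\cE\cdot N_k\subset N_{k-1}\qquad(k\geq1).
\end{equation}
In particular, the $N_k$ decrease, and $A$ is anisotropic over $L_{\cE}$ if and only if $N_1=0$. Furthermore, some $\partial_i\otimes1$ takes $\varpi$ to a unit, namely $-\partial_i\tau$. So a relation over $L'$ among the columns of $jA$ gives an element divisible by $\varpi^2$. Thus $jA$ is anisotropic over $L_{\cE}$ if $N_2=0$.

\begin{lemma}\label{L:sep}
Let $A$ be anisotropic over $L$, of nullity $\nu$.

\noindent\ {\rm (i)} If $\nu<p^{d-1}$, then $A$ is anisotropic over $\widetilde{L}$.

\noindent {\rm (ii)} If $\nu<2p^{d-1}$, then $jA$ is anisotropic over $\widetilde{L}$.
\end{lemma}

\begin{proof}
Deleting rows, we may assume that $A$ has rank $r$. If $N_1\neq0$, then by (\ref{E:graded}) the space $N_0$ contains an $L_1$-line. As $N_0$ spans $L_1^r$ over $L_1$, we get $\dim_{L'}N_0\geq p^{d-1}+r-1$, whence $n\geq p^{d-1}+r$. If $N_2\neq0$, then $N_1$ also contains an $L_1$-line, and $n\geq2p^{d-1}+r$.
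\end{proof}

\section{Bounding the poles of locally trivial torsors}\label{S:Key}

In \S\S\ref{S:Key}--\ref{S:p}, we assume that $d\geq2$. We fix a linear algebraic $K$-group $G$ of dimension $\leq b(K)$ with a series of smooth normal subgroups
\begin{equation}\label{E:series}
G\supset G_1=G^{\circ}\supset\cdots\supset G_l\supset G_{l+1}=1,\qquad l\geq 1,
\end{equation}
in which each $Z_i=G_i/G_{i+1}$ is a nontrivial wound unipotent group that is killed by $p$ and central in $G^{\circ}/G_{i+1}$. Choose presentations $P_i(x)=A_ix^{(p)}-B_ix$ of the $Z_i$ as in Lemma \ref{L:pres}. For $i=l$, we drop the index and write $Z,P,A,B,n,r,\delta$. Put $Q=G/Z$.

Fix an additive map $\rho\colon K^r\to K^n$ such that $\rho(c^pa)=c\rho(a)$ and $\rho(Ax^{(p)})=x$. Let $X=\Spec\cO$ be a smooth affine model of $K$, with divisorial set $X^{(1)}$. We take it so small that $\rho(\cO^r)\subset\cO^n$, that the groups, quotients and presentations above extend to smooth affine group schemes over $X$ (denoted by calligraphic letters), and that $\cG/\cG_1$ is finite \'etale.

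Having affine base, the $\cZ_i$-torsor $\cG/\cG_{i+1}\to\cG/\cG_i$ is given by an equation $P_i(x)=f_i(q)$, where $f_i$ is a vector of regular functions on $\cG/\cG_i$. Put $f=f_l$. For $a\in\cO^r$, the $\cG$-torsor induced by the $\cZ$-torsor $P(x)=a$ is the scheme
$$
\cY_a\colon\quad P(x)=a+f(q),\qquad q\in\mathcal{Q}.
$$
Let $\sA$ be the set of $a\in\cO^r$ such that $\cY_a(K_v)\neq\emptyset$ for all $v\in X^{(1)}$. The main step towards Theorem \ref{T:1} is the following.

\begin{prop}\label{P:key}
The set $\sA$ is a finite union of cosets of $P(\cO^n)$.
\end{prop}

Choose a normal projective compactification $\overline{X}$ of $X$. We call the valuations attached to the finitely many prime divisors in $\overline{X}\setminus X$ the {\it places at infinity}.

\begin{prop}\label{P:est}
Let $w$ be a place at infinity. For $a\in\sA$, put $h=\max(1,|a|_w)$. Then
\begin{equation}\label{E:est}
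\dist_w(a,D_K(A))\ll h^{1/2},
\end{equation}
with a constant independent of $a$.
\end{prop}

\noindent {\it Proof of Proposition \ref{P:key}.} The map $a\mapsto a-A\rho(a)^{(p)}$ is $K^p$-linear and kills $D_K(A)$, and $|\rho(a)|_w\ll|a|_w^{1/p}$. So by (\ref{E:est}), the element $a-P(\rho(a))$ of $\sA$ has absolute value $O(h^{1/2})$ at each place at infinity. Iterating, we find in every coset contained in $\sA$ an element whose poles on $\overline{X}$ are bounded by a fixed divisor. There are finitely many such elements, since $\overline{X}$ is projective over $\F_p$. \hfill $\Box$

\vskip2mm

To prove Proposition \ref{P:est}, we transfer the local conditions to a field containing $K_w$. By a {\it test field} we mean a field $k((\pi))$, where $k$ is a nonprincipal ultraproduct of a sequence of finitely generated fields $k_m$ of transcendence degree $d-2$ over $\F_p$. For any field $F$, a point $\gamma\in X(F)$ is called {\it anisotropic} if all the matrices $A_i(\gamma)$ are anisotropic over $F$.

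\begin{lemma}\label{L:test}
Let $a\in\sA$. If $F$ is a test field, then every anisotropic point $\gamma\in X(F)$ lifts to $\cY_a(F)$.
\end{lemma}

\begin{proof}
Let $R$ be a valuation ring, and consider a point of $X(R)$ whose reduction is anisotropic. Then every lift of it to $\cY_a(\mathrm{Frac}\,R)$ lies in $\cY_a(R)$. Indeed, $\cG/\cG_1$ is finite over $X$, and the remaining coordinates successively satisfy equations $P_i(x)=c$ with $c$ integral. If a largest coordinate $x_j$ of $x$ were not in $R$, then dividing by $x_j^p$ and reducing would contradict anisotropy.

We first prove the assertion with $F$ replaced by a field of transcendence degree $<d$. In this case, the image $\xi$ of $\gamma$ is not the generic point of $X$. A regular system of parameters at $\xi$ defines a place $v\in X^{(1)}$ and a valuation ring of $K_v$ that dominates $\cO_{X,\xi}$ and has the same residue field. So a point of $\cY_a(K_v)$ specializes to a point over this residue field, as required.

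Now let $F=k((\pi))$. Let $F_m$ be the henselization of $k_m(\pi)$ at $\pi$, and let $F^*$ be the ultraproduct of the $F_m$. The elements of $F^*$ whose valuation is bounded below by an ordinary integer form a valuation ring $R$. It is henselian, being a coarsening of a henselian valuation ring. Taking ultraproducts of Laurent coefficients identifies its residue field with $F$. Since $X$ is smooth, $\gamma$ lifts to $\gamma^*\in X(R)$, and $\gamma^*$ is anisotropic over $F^*$. By \L o\'s's theorem, $\gamma^*$ is represented by points of $X(F_m)$, almost all of which are anisotropic. These lift to $\cY_a(F_m)$ by the previous paragraph. So $\gamma^*$ lifts to $\cY_a(F^*)$, hence to $\cY_a(R)$, and it remains to reduce.
\end{proof}

Fix a place $w$ at infinity, with residue field $\kappa$. Choose a uniformizer $t_1\in K$ and elements $t_2,\ldots,t_d\in K$ whose residues form a separating transcendence basis of $\kappa$. Then $t_1,\ldots,t_d$ is a $p$-basis of $K_w$.

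\begin{lemma}\label{L:embed}
There is an isometric embedding of $K_w$ in a test field $F$ such that every matrix over $K_w$ that is anisotropic over $\widetilde{K_w}$ is anisotropic over $F$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{S:Wound} with $L=K_w$. Thus $\widetilde{L}=L(c)(\tau^{1/p})$, where $\tau=\sum c_I^pt^I$ and the $c_I$ are indeterminates. Give $L(c)$ the Gauss valuation. Since $\partial\tau/\partial t_d$ is a unit, the field $\widetilde{L}$ has uniformizer $t_1$ and residue field $\kappa_1=\kappa(c)(\bar\tau^{1/p})$. For the same reason, $L_1=L'(t_1,\ldots,t_{d-1})$, and $\bar t_2,\ldots,\bar t_{d-1}$ are $p$-independent in $\kappa_1$.

So $\kappa_1$ is the function field of a smooth affine variety over $k_0=\F_p(\bar t_2,\ldots,\bar t_{d-1})$. Enumerate the nonzero regular functions on this variety. Let $k_m$ be the residue field of a closed point, separable over $k_0$, at which the first $m$ of them do not vanish. Then $\kappa_1$ embeds over $k_0$ in an ultraproduct $k$ of the $k_m$, and $\bar t_2,\ldots,\bar t_{d-1}$ are $p$-independent in $k$. We obtain
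$$
K_w\subset\widetilde{L}\subset\kappa_1((t_1))\subset F:=k((t_1)),
$$
and $t_1,\ldots,t_{d-1}$ are $p$-independent in $F$. Therefore $L_1$ and $F^p$ are linearly disjoint over $L'$, which implies the assertion.
\end{proof}

Leave aside for now the case $d=2$, $\delta=p$. Then all the $Z_i$ have dimension $<p^{d-1}$, so by Lemma \ref{L:sep}(i), the point $\gamma\in X(F)$ given by $K\subset F$ is anisotropic. Equivalence of norms over $F^p$ gives $|x|^p\ll|A_ix^{(p)}|$, hence
\begin{equation}\label{E:bound}
|x|^p\ll\max(1,|P_i(x)|)
\end{equation}
for vectors $x$ over $F$. In particular, $Q(F)$ is bounded (this argument goes back to \cite{Oes}). By Lemma \ref{L:test}, for every $a\in\sA$ there exist $x\in F^n$ and $q\in Q(F)$ with
\begin{equation}\label{E:sol}
P(x)=a+f(q),\qquad\text{so that}\qquad|x|\ll h^{1/p}\ \ \text{and}\ \ |a-Ax^{(p)}|\ll h^{1/p}.
\end{equation}

\noindent {\it Proof of Proposition \ref{P:est} for $\delta\leq p^{d-1}-2$.} If $a'\in K_w^r\setminus D_{K_w}(A)$, then the matrix $(A\,|\,a')$ is anisotropic of nullity $\delta+1<p^{d-1}$, so it stays anisotropic over $F$. Thus the $K_w^p$-linear map of normed spaces
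$$
K_w^r/D_{K_w}(A)\longrightarrow F^r/D_F(A)
$$
is injective, hence bounded below. Now (\ref{E:est}) follows from (\ref{E:sol}). \hfill $\Box$

\vskip2mm

This covers all cases with $d\geq3$. For $d=2$, it remains to treat $\delta=p-1$ and $\delta=p$.

\section{Proposition \ref{P:est}: the case $d=2$, $\delta=p-1$}\label{S:p-1}

Now $D_F(A)$ may be all of $F^r$, and we obtain the estimate by moving the point $\gamma$. The same principle underlies the detection of Swan conductors of Brauer classes by evaluation at local points, due to Bright and Newton \cite{BN} (see \cite{KM} for characteristic $p$).

Let $\Phi$ be a field with $p$-basis $\{s\}$. For $g=\sum_{j=0}^{p-1}g_j^ps^j$, we call the $g_j$ the {\it coefficients} of $g$ and put $\sigma(g)=g_{p-1}$. The pairing $\sigma(gg')$ is nondegenerate, and the Cartier operator on $\Omega^1_{\Phi}$ is $\Car(g\,ds)=\sigma(g)\,ds$. For any map $P(x)=Ax^{(p)}-Bx$ over $\Phi$, define its {\it adjoint} by
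$$
P^*\colon(\Omega^1_{\Phi})^r\to(\Omega^1_{\Phi})^n,\qquad P^*(\omega)=\Car({}^t\!A\,\omega)-{}^t\!B\,\omega .
$$
Then
\begin{equation}\label{E:adj}
\langle P(x),\omega\rangle-\langle x,P^*(\omega)\rangle=(1-\Car)\langle Ax^{(p)},\omega\rangle .
\end{equation}
Writing $\omega=\sum_ju_j^{(p)}s^j\,ds$ with $u_j\in\Phi^r$, we view $P^*$ as a homomorphism $\Ga^{pr}\to\Ga^n$.

\begin{lemma}\label{L:adj}
Assume that $\Phi$ is separably closed and that $A$ is anisotropic over $\Phi$.

\noindent\ {\rm (i)} The homomorphism $P^*$ is smooth, and it is surjective on $\Phi$-points.

\noindent {\rm (ii)} If $r=1$, $n=p$, and $B\neq0$, then $P^*(\omega)=0$ for some $\omega\neq0$.
\end{lemma}

\begin{proof}
(i): The linear part of $P^*$ is $\omega\mapsto\Car({}^t\!A\,\omega)$. It is surjective, because its transpose $x\mapsto Ax^{(p)}$ is injective.

(ii): There is $\eta\neq0$ with $\Car({}^t\!A\,\eta)={}^t\!B\,ds$. Take $\omega=\mu^p\eta$, where $\mu^{p-1}\eta=ds$.
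\end{proof}

We return to the field $F=k((\pi))$ of Lemma \ref{L:embed}. Since $d=2$, the field $k$ is an ultraproduct of finite fields, so $k/\wp(k)\simeq\mathbb{Z}/p\mathbb{Z}$. A finite separable extension of $F$ is again a test field with the property stated in that lemma. We may therefore assume that $G(F)$ meets every geometric component of $G$. Let $\Gamma\subset F^r$ be the subgroup generated by $P(F^n)$ and the bounded set $f(Q(F))$. It is open, as $P$ is smooth.

\begin{lemma}\label{L:noline}
After replacing $F$ by a finite separable extension, $\Gamma$ contains no nonzero $F$-subspace.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the largest subspace contained in $\Gamma$, and suppose that $\Lambda\neq0$. We first show that $r=1$. For $y\in\Lambda$ and large $c\in F$, we have $c^py=P(x)+O(1)$, with $|x|\ll|c|$ by (\ref{E:bound}). Dividing by $c^p$ and letting $|c|\to\infty$, we get $y\in D_F(A)$. So $S=\{x\mid Ax^{(p)}\in\Lambda\}$ has dimension $p\dim\Lambda$. The subspace $BS$ lies in $\Gamma$, hence in $\Lambda$. Thus $P$ induces a homomorphism of vector groups $S\to\Lambda$, whose kernel has dimension $\geq(p-1)\dim\Lambda$.

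Since $Z$ is smooth and connected of dimension $p-1$, it follows that $\dim\Lambda=1$, that $Z\subset S$, and that $S\to\Lambda$ is geometrically surjective. So the map $\Ga^n/S\to\Ga^r/\Lambda$ induced by $P$ is geometrically injective. But both of its matrices are invertible of size $r-1$, so its kernel has $p^{r-1}$ geometric points. Hence $r=1$.

Enlarging $F$, we may choose $\omega\neq0$ with $P^*(\omega)=0$. For a finite separable extension $F'/F$ with residue field $k'$, define
$$
\chi_{F'}\colon F'\to k/\wp(k),\qquad\chi_{F'}(y)=\Tr_{k'/k}\res(y\omega).
$$
This homomorphism is nonzero and equals $\chi_F\circ\Tr_{F'/F}$. Residues of forms in the image of $1-\Car$ lie in $\wp(k')$, so $\chi_{F'}$ kills $P(F'^n)$ by (\ref{E:adj}). It suffices to find $F'$ for which it also kills $f(Q(F'))$. Translation by $G(F)$ shows that we need only consider $Q^{\circ}(F')$, so we are done if $Q$ is finite.

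Otherwise $Q^{\circ}=Z_1$ has dimension one, and $p$ is odd. The new product $gg'[g,g']^{(p-1)/2}$ (Baer's trick) turns $G^{\circ}$ into a commutative extension of $Z_1$ by $Z$ with the same underlying $Z$-torsor. Up to sign, $f$ induces its connecting map $Z_1(F')\to F'/P(F'^n)$. This map is therefore additive and commutes with traces.

We claim that the character $\chi_F\circ f$ of $Z_1(F)\subset F^{n_1}$ has the form $q\mapsto\res\langle q,\eta\rangle$ for some $\eta\in(\Omega^1_F)^{n_1}$. Since $Z_1(F)$ is bounded, $\res(f(q)\omega)$ is a polynomial in finitely many Laurent coefficients of $q$, say $e$ of them. By Hensel's lemma, the image of $Z_1(F)$ in $k^e$ is also the image of the set of solutions of $P_1(q)\equiv0$ modulo a fixed high power of $\pi$. So it is a definable subgroup, with a definable character. Over a finite field $k_m$, every homomorphism from a subgroup of $k_m^e$ to $k_m/\wp(k_m)$ is induced by a linear form. The claim follows by \L o\'s's theorem.

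By Lemma \ref{L:adj}(i), $\eta$ lies in the image of $P_1^*$ over some $F'$. For $q\in Z_1(F')$, formula (\ref{E:adj}) for $P_1$ then gives
$$
\chi_{F'}(f(q))=\chi_F(f(\Tr_{F'/F}q))=\Tr_{k'/k}\res\langle q,\eta\rangle=0\quad\text{in }k/\wp(k). \qedhere
$$
\end{proof}

The set $\{y\in F^r\mid k[[\pi]]\,y\subset\Gamma\}$ is a $k[[\pi]]$-module. A torsion-free module of finite rank over a complete discrete valuation ring is the direct sum of a free module and a vector space. So by Lemma \ref{L:noline}, this set is {\it bounded}.

\vskip2mm

\noindent {\it Proof of Proposition \ref{P:est} for $\delta=p-1$.} Fix $i\in\{1,2\}$. The valuation ring of $w$ in $K$ is essentially \'etale over $\F_p[t_1,t_2]$. So for $\epsilon\in F$ with $|\epsilon|<|t_1|$, Taylor expansion along $t_i\mapsto t_i+\epsilon$ defines an embedding $K\to F$, $y\mapsto y_{\epsilon}$, such that
$$
y_{\epsilon}=y+\epsilon\,\partial_iy+O(|y||\epsilon|^2),\qquad|\partial_iy|\ll|y|,
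$$
uniformly in $y$. Let $\gamma_{\epsilon}\in X(F)$ be the corresponding point, and let $P_{\epsilon}$ be the value of $P$ there. For small $\epsilon$, this point is anisotropic, and (\ref{E:bound}) holds at it with a uniform constant. Hence the points $q'\in\mathcal{Q}(F)$ over $\gamma_{\epsilon}$ are uniformly bounded. Since $\cG/\cG_1$ is finite \'etale and the $P_j$ are open maps, the distance from $q'$ to $Q(F)$ tends to zero uniformly as $\epsilon\to0$. So $f(q')\in\Gamma$ for small $\epsilon$.

Let $a\in\sA$, let $x,q$ be as in (\ref{E:sol}), and put
$$
c=\partial_ia-(\partial_iA)x^{(p)}+(\partial_iB)x,\qquad\text{so that }|c|\ll h.
$$
By Lemma \ref{L:test}, we have $P_{\epsilon}(x+y)=a_{\epsilon}+f(q')$ for some $y$ and $q'$. Therefore
$$
P_{\epsilon}(y)=\epsilon c+f(q')-f(q)+O(h|\epsilon|^2).
$$
It follows that $|y|^p\ll\max(1,h|\epsilon|)$, and so $P_{\epsilon}(y)-P(y)=O(|\epsilon|+h|\epsilon|^2)$. As $\Gamma$ is open, there is $\epsilon_0>0$, independent of $a$, such that $\epsilon c\in\Gamma$ whenever $|\epsilon|\leq\epsilon_0h^{-1/2}$. The boundedness noted above now gives $|c|\ll h^{1/2}$. Together with (\ref{E:sol}), this means that
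$$
|ja-(jA)x^{(p)}|\ll h^{1/2}.
$$
By Lemma \ref{L:sep}(ii), applied to the matrices $(A\,|\,a')$ of nullity $p$, the $K_w^p$-linear map
$$
j\colon K_w^r/D_{K_w}(A)\longrightarrow F^{3r}/D_F(jA)
$$
is injective, hence bounded below. This proves (\ref{E:est}). \hfill $\Box$

\section{Proposition \ref{P:est}: the case $d=2$, $\delta=p$}\label{S:p}

Here $p$ is odd and $Q$ is finite. Generic curves may now impose no conditions at all, so special curves have to be used as well. Choose a finite Galois extension $K_1/K$ such that $G(K_1)$ meets every geometric component of $G$. Then
\begin{equation}\label{E:loc}
\sA\subset P(L^n)\ \text{ for every extension $L/K$ containing $K_1$ and some $K_v$, $v\in X^{(1)}$.}
\end{equation}
We will only use (\ref{E:loc}) and the regularity of the elements of $\sA$ on a fixed affine open subset $X_0\subset X$. So we are free to change linear coordinates in $K^n$ and $K^r$. Put $\fu=\ker B\subset K^n$ and $\cE=P(\fu)$. Thus $\cE$ is a $p$-dimensional $K^p$-subspace of $D_K(A)$.

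\vskip2mm

We first dispose of the {\it exceptional case}, where $\cE=K^p(t)\,e$ for some $t\in K\setminus K^p$ and $e\in K^r$. Over $K_2=K_1(t^{1/p})$, the group $Z$ contains a hyperplane of $\fu$, so its wound dimension is at most $1\leq p-2$. For such groups, the proof of Theorem \ref{T:1} in \S\ref{S:Proofs} does not use the present section. Hence, by (\ref{E:loc}), the image of $\sA$ in $H^1(K_2,Z)$ is finite.

The map $H^1(K_1,Z)\to H^1(K_2,Z)$ is injective. Indeed, suppose that $a=P(\sum_{j<p}t^{j/p}x_j)$, where $a$ and the $x_j$ are vectors over $K_1$. Then $Bx_j=0$ for $j\geq1$, so $a-P(x_0)=\sum_{j\geq1}t^jAx_j^{(p)}$ lies in $K_1^p(t)\,e=P(\fu\otimes K_1)$. Thus each $a\in\sA$ has the form $a_0+P(x)$, with $x\in K_1^n$ and $a_0$ in a finite set. If $F$ is a completion of $K_1$ above $w$, this gives $\dist(a,D_F(A))\ll h^{1/p}$. Since $F/K_w$ is separable, (\ref{E:est}) follows as at the end of \S\ref{S:Key}.

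\vskip2mm

From now on, we exclude the exceptional case. We construct a variety that parametrizes curves together with solutions of the adjoint equation. We may assume that $(t_1,t_2)\colon X_0\to\mathbb{A}^2$ is \'etale. Consider the affine space with coordinates $s$, $y_{ij}$, $u_j$ ($i=1,2$; $0\leq j<p$), where each $u_j$ is an $r$-vector, and map it to $\mathbb{A}^2$ by $t_i=\sum_jy_{ij}^ps^j$. Let $\Spec R$ be its fiber product with $X_0$, and put $\psi=\sum_ju_j^{(p)}s^j$. The functions on $X_0$ and the entries of $\psi$ lie in $R^p[s]$, so they have coefficients in $R$, in the sense of \S\ref{S:p-1}. Let $H\subset\Spec R$ be defined by $P^*(\psi\,ds)=0$, that is, by
\begin{equation}\label{E:H}
\sigma\langle a_k,\psi\rangle=\langle b_k,\psi\rangle\qquad(k=1,\ldots,n),
\end{equation}
where $a_k$ and $b_k$ are the columns of $A$ and $B$.

For $a\in K^r$, put $J(a)=(a,\langle\partial_1a,\psi\rangle,\langle\partial_2a,\psi\rangle)$. We have
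$$
\frac{\partial}{\partial u_j}\,\sigma\langle a,\psi\rangle=\sigma(s^ja),\qquad\frac{\partial}{\partial y_{ij}}\,\sigma\langle a,\psi\rangle=\sigma(s^j\langle\partial_ia,\psi\rangle).
$$
(For the second formula, transport $\partial/\partial y_{ij}$ by Frobenius to a derivation of $R^p[s]$ killing $s$. This derivation restricts to $s^j\partial_i$ on functions from $X_0$.) So these partial derivatives are precisely the coefficients of the entries of $J(a)$. We say that a field-valued point of $H$ over the generic point of $X$ {\it detects} $a$ if the vectors of coefficients of $J(a_1),\ldots,J(a_n),J(a)$ are linearly independent at that point. This depends only on $a$ modulo $D_K(A)$.

\begin{lemma}\label{L:detect}
If every $a\in K^r\setminus D_K(A)$ is detected by some point, then $(\ref{E:est})$ holds.
\end{lemma}

\begin{proof}
The right-hand sides of (\ref{E:H}) have zero derivatives with respect to $u$ and $y$. So at a point detecting $a$, the map $(s,\sigma\langle a,\psi\rangle)\colon H\to\mathbb{A}^2$ is smooth. Let $M$ be a compositum of $K_1$ with the function field of the component of $H$ through this point. Then the form $\beta_a=\sigma\langle a,\psi\rangle\,ds\in\Omega^1_M$ is not closed.

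For fixed $M$, the map $a\mapsto d\beta_a$ on $K^r$ is additive. It satisfies $d\beta_{c^pa}=c\,d\beta_a$ for $c\in K$, because $K\subset M^p(s)$, and it kills $D_K(A)$ by (\ref{E:H}). Choose finitely many $M$ such that the kernels of these maps intersect in $D_K(A)$. Write each $M$ as a finite extension of a purely transcendental extension $M_0$ of $K$, and let $w'$ run through the extensions to $M$ of the Gauss extension of $w$ to $M_0$. These are divisorial, and by excellence $\max_{w'}|\cdot|_{w'}$ is equivalent to a coordinate norm of $M$ over $M_0$. So on a finite-dimensional $K$-subspace, it is equivalent to a coordinate norm over $K$. Measuring differential forms in fixed bases, we obtain
$$
\dist_w(a,D_K(A))^{1/p}\ll\max_{M,w'}|d\beta_a|_{w'},\qquad|\beta_a|_{w'}\ll h^{1/p}.
$$
Fix $M$ and $w'$. For $a\in\sA$, let $m\geq0$ and $m'\geq0$ be the pole orders of $\beta_a$ and $d\beta_a$ at $w'$. It suffices to show that $m'\leq2$ or $2m'\leq m+3$.

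Choose a smooth affine model $Y$ of $M$ with \'etale coordinates $z_1,\ldots,z_e$ on which $w'$ corresponds to the prime divisor $z_1=0$. We may assume that $Y^{\circ}=\{z_1\neq0\}$ maps to $H$, that $s$ is a unit on $Y^{\circ}$, and that some element of $\cO$ is a negative power of $z_1$ times a unit of $Y$. Consider an arc $\eta\in Y(\F[[\pi]])$, with $\F$ a finite field, along which the $z_i$ are polynomials in $\pi$ and $z_1$ is a uniformizer. We claim that
\begin{equation}\label{E:res}
\Tr_{\F/\F_p}\res(\eta^*\beta_a)=0 .
\end{equation}

Let $\xi\in Y^{\circ}$ be the image of the generic point of the arc. The image of $\xi$ in $X$ is neither closed nor generic, so it is some $v\in X^{(1)}$. By (\ref{E:loc}), we have $a=P(x)$ over the fraction field of $\widehat{\cO}_{Y,\xi}$. By (\ref{E:H}), we then have $\langle a,\psi\rangle=\sum_jg_j^ps^j-g_{p-1}$ for some $g_j$ in this field. So the cyclic algebra $[s\langle a,\psi\rangle,s)$ of degree $p$, which is Azumaya over $Y^{\circ}$, splits over this field. The Brauer group of a regular local ring injects into that of its fraction field, so the algebra splits at $\xi$, hence over $\F((\pi))$. By Schmid's formula \cite[Ch. XIV, \S5]{Serre-LF}, the residue of $\langle a,\psi\rangle\,ds$ along $\eta$ has trace zero. Applying the Cartier operator, we get (\ref{E:res}).

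Suppose that $m'\geq3$ and $2m'\geq m+4$. Take an arc $z_i=z_i^0+c_i\pi$ through a general point of the divisor, in a general direction. For some $i$, the pullback $\vartheta$ of the contraction of $d\beta_a$ with $\partial/\partial z_i$ has a pole of order exactly $m'$. Add $\epsilon=c\pi^{m'-1}$ to $z_i$, where $c\in\F$. By Taylor's formula, the pullback of $\beta_a$ changes by
$$
\epsilon\,\vartheta+(\text{an exact form})+O(\pi^{2m'-m-4})\,d\pi .
$$
So its residue changes by $c$ times a nonzero constant. For suitable $c$, this contradicts (\ref{E:res}).
\end{proof}

To produce detecting points, we need a companion to Lemma \ref{L:sep}.

\begin{lemma}\label{L:special}
Let $\cE\subset K$ be a $p$-dimensional $K^p$-subspace that contains $1$ and is not a field. In the notation of \S\ref{S:Wound}, with $L=K$, we have:

\noindent\ \ {\rm (i)} $K\cap L'=K^p$;

\noindent\ {\rm (ii)} $\dim_{L'}L'\cE=p-1$ and $K\cap L'\cE=\cE$;

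\noindent {\rm (iii)} if $\alpha$ is an anisotropic row over $K$ of length $\leq p+2$, then $j\alpha$ is anisotropic over $K_{\cE}$.
\end{lemma}

\begin{proof}
Put $E=L'\cE$ and $\mu=\dim_{L'}E$. Since $\cE$ generates $K$ over $K^p$ as a field, $\mu\geq2$. Since $\varpi\in\cE\otimes L'$, we have $\mu\leq p-1$. By (\ref{E:graded}), if $N_k\neq0$ for some row and some $k\geq 1$, then $\dim N_{k-1}\geq\mu$. So anisotropic rows of length two stay anisotropic, which proves (i).

Take the row formed by a basis of $K\cap E$. Then $N_0=E$, and $N_1$ lies in $\{y\in L_1\mid yE\subset E\}$. This is a proper subfield of $L_1$ containing $L'$, so it equals $L'$. Thus $\dim N_1\leq1$ and $N_2=0$. We get $p\leq\dim_{K^p}(K\cap E)\leq\mu+1\leq p$, proving (ii).

As $E$ is not a field, the products of pairs of its elements span $L_1$. So a row with $N_2\neq0$ has length at least $1+(p-1)+p>p+2$, proving (iii).
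\end{proof}

The next lemma completes the proof of Proposition \ref{P:est}.

\begin{lemma}
Every $a\in K^r\setminus D_K(A)$ is detected by some point of $H$.
\end{lemma}

\begin{proof}
Start from $\widetilde{K}$, or from a field $K_{\cE}$ as in Lemma \ref{L:special}. Pick $s\in L_1\setminus L'$, complete it to a $p$-basis, adjoin all $p$-power roots of the other basis elements, and take a separable closure. We obtain a field $\Phi=\widetilde{\Phi}$ or $\Phi=\Phi_{\cE}$ with $p$-basis $\{s\}$. Since $L_1=L'(s)$ and $\Phi^p$ are linearly disjoint over $L'$, Lemma \ref{L:sep} or Lemma \ref{L:special}, respectively, remains valid over $\Phi$. Let $y_{ij}\in\Phi$ be the coefficients of $t_i$. Each $\psi\in\Phi^r$ with $P^*(\psi\,ds)=0$ then gives a point of $H(\Phi)$. It detects $a$ if and only if $J(a_1),\ldots,J(a_n),J(a)$ are linearly independent over $\Phi^p$.

\vskip2mm

{\it Case 1: $A$ is anisotropic over $\Phi=\widetilde{\Phi}$, and $\cE$ is not contained in a $K$-line.} Let $\Lambda\subset\Phi^r$ be the annihilator of $\ker P^*$. We claim that $\Lambda=0$. For $c\in\Lambda$, the linear form $\sigma\langle c,\psi\rangle$ vanishes on the smooth group $\ker P^*$, hence on its Lie algebra. The latter is defined by the forms $\sigma\langle a_k,\psi\rangle$, so $c\in D_{\Phi}(A)$. Thus $S=\{x\mid Ax^{(p)}\in\Lambda\}$ has dimension $p\dim\Lambda$. As $A$ has nullity $p$, we get $(p-1)\dim\Lambda\leq p$, so $\dim\Lambda\leq1$.

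Suppose that $\dim\Lambda=1$. By (\ref{E:H}), we have $BS\subset\Lambda$. Moreover, $BS\neq0$, since otherwise $S=\fu\otimes\Phi$ and $\cE\subset\Lambda$. Lemma \ref{L:adj}(ii), applied to $S\to\Lambda$, gives a nonzero solution of the adjoint equation on $\Lambda$. By Lemma \ref{L:adj}(i), applied to $\Phi^n/S\to\Phi^r/\Lambda$, it extends to an element of $\ker P^*$. This contradicts the definition of $\Lambda$ and proves the claim.

If $a\notin D_{\Phi}(A)$, then $\psi=0$ detects $a$. Otherwise $a=Ax^{(p)}$ for a unique $x$. By Lemma \ref{L:sep}(ii), the vector $c=\partial_ia-(\partial_iA)x^{(p)}$ is nonzero for some $i$. By the claim, there is a solution $\psi$ with $\langle c,\psi\rangle\neq0$, and it detects $a$.

\vskip2mm

{\it Case 2: the map $x\mapsto Ax^{(p)}$ takes some $(p+1)$-dimensional subspace $S\subset K^n$ into a line $\ell$.} Choose coordinates in which $\ell$ is the first axis and
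$$
A=\begin{pmatrix}\alpha&0\\0&I_{r-1}\end{pmatrix},
$$
where $\alpha$ is a row of length $p+1$ corresponding to $S$. If $\fu\subset S$, we scale so that $1\in\cE\subset\ell=K$. Then $\cE$ is not a field, and we take $\Phi=\Phi_{\cE}$. If $\fu\not\subset S$, we take $\Phi=\widetilde{\Phi}$.

We claim that $x\mapsto\alpha x^{(p)}$ maps $S\otimes\Phi$ onto $\Phi$, so that its kernel is a line $\Phi e$, and that there is $\zeta\in\Phi^r$ with
$$
\langle Be,\zeta\rangle=0,\qquad\zeta_1\neq0,\qquad\langle BS,\zeta\rangle\neq0 .
$$
If $\fu\subset S$, then Lemma \ref{L:special}(ii) gives surjectivity and $Be=0$, while $BS\neq0$. If $\fu\not\subset S$, then Lemma \ref{L:sep}(i), applied to the hyperplanes of $S$, gives surjectivity and shows that $e$ lies in no hyperplane of $S$ defined over $K$. Since now $\dim BS\geq2$, it follows that $Be\notin\ell\otimes\Phi$. In both situations, $\zeta$ exists.

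There is a unique $\psi_1\in\Phi$ with $\sigma(\alpha x^{(p)}\psi_1)=\langle Bx,\zeta\rangle$ for all $x\in S\otimes\Phi$, and $\psi_1\neq0$. Multiplying $\zeta$ by $c$ multiplies $\psi_1$ by $c^p$, so we may assume that $\psi_1=\zeta_1$. Let the first entries of the $u_j$ be the coefficients of $\psi_1$. For $i\geq2$, let the $i$th entry of $u_{p-1}$ be $\langle b_{p+i},\zeta\rangle$, and choose the $i$th entries of the other $u_j$ in $\overline{\Phi}$ so that $\psi_i=\zeta_i$. This defines a point of $H(\overline{\Phi})$, and we check that it detects $a$.

Consider a linear relation among the vectors of coefficients. If one of the last $r-1$ entries of $a$ is not in $K^p$, then it is not in $\Phi^p$, by Lemma \ref{L:sep}(i) or \ref{L:special}(i), and so $a$ does not occur in the relation. Otherwise, changing $a$ modulo $D_K(A)$, we may assume that $a\in\ell$. Either way, the last $r-1$ columns of $A$ do not occur. For $g\in\ell=K$, the vector $J(g)$ is $(g,\psi_1\partial_1g,\psi_1\partial_2g)$, padded with zeros, and its coefficients lie in $\Phi$. So the relation is trivial by Lemma \ref{L:sep}(ii) or \ref{L:special}(iii).

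\vskip2mm

{\it Case 3: neither of the above.} We first show that $A$ is anisotropic over $\widetilde{K}$. If not, then $N_0$ contains an $L_1$-line, whose preimage in $L'^n$ under $A$ has dimension $\geq p+1$. Its $L_1$-span is mapped by $A$ onto a line. So this span has dimension exactly $p+1$ and contains the ordinary kernel $W$ of $A$. Let $A^{\vee}$ be the $p\times n$ matrix over $K$ whose rows form a basis of $W$. Then the columns of $A^{\vee}$ span an $L'$-space of dimension $\leq p+1$.

The same is true over $K^p$, for otherwise $p+2$ of these columns would form an anisotropic matrix of nullity $2<p$, contradicting Lemma \ref{L:sep}(i). So $W$ lies in a $(p+1)$-dimensional subspace defined over $K^p$. On this subspace $A$ has rank one, which puts us in Case 2.

Hence $A$ is anisotropic over $\widetilde{K}$. As Cases 1 and 2 are excluded, $\cE$ lies in a line $\ell$, and $\fu=\{x\mid Ax^{(p)}\in\ell\}$. Choose coordinates in which $1\in\cE\subset\ell=K$ and
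$$
A=\begin{pmatrix}\alpha&*\\0&A''\end{pmatrix},\qquad B=\begin{pmatrix}0&*\\0&*\end{pmatrix}.
$$
Here $\alpha$ lists a basis of $\cE$, and $A''$ is anisotropic of nullity one. Let $a''$ consist of the last $r-1$ entries of $a$. If $a''\notin D_K(A'')$, then both $\alpha$ and $(A''\,|\,a'')$ are anisotropic over $\widetilde{\Phi}$ by Lemma \ref{L:sep}(i), and $\psi=0$ detects $a$.

Otherwise we may assume that $a\in\ell$, and we take $\Phi=\Phi_{\cE}$. The kernel of $A''$ is a line that is not defined over $K^p$, so $A''$ is anisotropic over $\Phi$ by Lemma \ref{L:special}(i). By Lemma \ref{L:special}(ii), there is $\psi_1\neq0$ with $\sigma(\cE\psi_1)=0$. By Lemma \ref{L:adj}(i), applied to the lower blocks, it extends to a solution $\psi$ of (\ref{E:H}). This solution detects $a$, by the anisotropy of $A''$ and Lemma \ref{L:special}(iii).
\end{proof}

\section{Proofs of Theorems \ref{T:1} and \ref{T:3}}\label{S:Proofs}

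\noindent {\it Proof of Theorem \ref{T:1}.} The formation of $R_{us}(G)$ commutes with separable extensions \cite[Proposition 1.1.9, Theorem B.3.4]{CGP}. So twisting does not change $\wdim G$, and it suffices to prove that $\Sha(G,V)$ is finite. All twists of $R_{us}(G)$ are split, hence $H^1(K,G)\to H^1(K,G/R_{us}(G))$ is injective. We may therefore assume that $R_{us}(G)=1$. If $\wdim G=0$, then $G^{\circ}$ is a torus, and \cite[Theorem 1.2]{RR} applies. So let $\mathrm{char}\,K=p>0$ and $d\geq2$.

Let $T$ be a maximal torus of $G$. The unipotent $K$-radical of $G^{\circ}$ is wound, so $T$ centralizes it \cite[Proposition B.4.4]{CGP}. The quotient of $G^{\circ}$ by this radical is commutative \cite[Proposition 1.2.3]{CGP}, so the centralizer of $T$ maps onto it. Hence $T$ is central in $G^{\circ}$. The unipotent group $G^{\circ}/T$ is wound. Indeed, over $K^{\rm sep}$, the preimage of its maximal split subgroup is the product of $T$ and a split unipotent normal subgroup of $G^{\circ}$, and the latter must be trivial. By Tits' structure theory \cite[Proposition B.3.2, Corollary B.3.3]{CGP}, there is a series of smooth normal subgroups
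$$
G\supset G_1=G^{\circ}\supset\cdots\supset G_{l+1}=T
$$
that induces a series of the form (\ref{E:series}) on each $G/G_{i+1}$, $1\leq i\leq l$. Every twist of $G$ by a $G$-torsor inherits such a series.

Extend these groups over a smooth affine model $X$ with $X^{(1)}\subset V$. A torsor representing an element of $\Sha(G,V)$ extends over a dense open subset of $X$. At each of the finitely many missing places $v\in X^{(1)}$, it is trivial over $K_v$, so it extends over the local ring of $v$ by formal patching \cite[\S6.2, Proposition D.4]{BLR}. Thus every element of $\Sha(G,V)$ is the generic fiber of a $\cG$-torsor $\cY$ defined outside a closed subset of codimension $\geq2$, which may depend on the element. Fix one $\cY$ for each element. In what follows, torsors and their isomorphisms are considered outside such subsets.

We show by induction on $i\leq l+1$ that, after shrinking $X$, the torsors $\cY/\cG_i$ fall into finitely many isomorphism classes. For $i=1$, they are finite \'etale, hence determined by their generic fibers. These lie in $\Sha(G/G^{\circ},V)$, which is finite by \cite[Proposition 2.1]{RR}.

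To pass from $i$ to $i+1$, it is enough to consider those $\cY$ for which $\cY/\cG_i$ lies in one given class. Choose one of them, say $\cY_0$, and shrink $X$ so that it is defined everywhere. Replace $\cG$ by $\mathrm{Aut}(\cY_0)$ and each $\cY$ by $\mathrm{Isom}(\cY_0,\cY)$. The new torsors are still trivial over all $K_v$, and $\cY/\cG_i$ is now trivial. So $\cY/\cG_{i+1}$ is induced by a torsor under $\cG_i/\cG_{i+1}$. Shrink $X$ so that Propositions \ref{P:purity} and \ref{P:key} apply to $G_i/G_{i+1}$ and $G/G_{i+1}$, respectively; note that $b(K)\leq p^2-2$. By the first, $\cY/\cG_{i+1}\simeq\cY_a$ for some $a\in\cO^r$, and necessarily $a\in\sA$. By the second, there are finitely many such torsors up to isomorphism. This completes the induction.

Twisting once more, we are reduced to torsors induced by $\mathcal{T}$-torsors. It remains to show that the group $\varinjlim H^1(X\setminus\Delta,\mathcal{T})$, where $\Delta$ runs through the closed subsets of codimension $\geq2$, has finite image in $H^1(K,T)$. We may assume that $\mathcal{T}$ is a torus split by a connected finite \'etale Galois cover $X'\to X$ with group $\Pi$. Removing a subset of codimension $\geq2$ changes neither the units nor the Picard group of $X'$. So the Hochschild-Serre spectral sequence gives an exact sequence
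$$
H^1(\Pi,\mathcal{T}(X'))\longrightarrow\varinjlim H^1(X\setminus\Delta,\mathcal{T})\longrightarrow\mathrm{Pic}(X')^{\dim T}.
$$
The unit group and the Picard group of $X'$ are finitely generated (see \cite{Kahn}), hence so is the middle term. Since $H^1(K,T)$ is killed by $|\Pi|$, the image is finite. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Theorem \ref{T:3}.} The normalizer $N=N_G(T)$ is smooth, and $N^{\circ}=Z_G(T)^{\circ}$ is nilpotent. By Theorem \ref{T:1}, the set $\Sha(N,V)$ is finite. For a torus $T'$ as in the statement, the transporter of $T$ to $T'$ in $G$ is an $N$-torsor with a point over every $K_v$. If the transporters to $T'$ and to $T''$ are isomorphic, then an isomorphism between them is left translation by an element of $G(K)$, which conjugates $T'$ to $T''$. So the conjugacy classes in question inject into $\Sha(N,V)$. \hfill $\Box$

\begin{remark}
For $d\geq3$, the proof uses only that each quotient $G_i/G_{i+1}$ has dimension $\leq p^2-2$, and for $d=2$ it is enough that each has dimension $\leq p-2$. So $\lambda_{G,V}$ is proper under these hypotheses as well, with no bound on $\wdim G$.
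\end{remark}

\end{document}
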